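\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def \A{\mathcal{A}}
\def \B{\mathcal{B}}
\def \E{\mathcal{E}}
\def \F{\mathcal{F}}
\def \PP{\mathcal{P}}
\def \leq {\leqslant}
\def \geq {\geqslant}
\DeclareMathOperator{\ext}{ext}

\title{Evans-style results for designs of every strength and index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{partial $t$-$(n,k,\lambda)$ design} is a multiset of $k$-subsets of an $n$-set, called \emph{blocks}, that covers no $t$-subset more than $\lambda$ times. It is \emph{completable} if blocks can be added until every $t$-subset is covered exactly $\lambda$ times. For $t=2$, $\lambda=1$ and large $n$, De Vas Gunasekara and Horsley found the size of a smallest uncompletable partial design. We treat all $t$ and $\lambda$. Writing $r=\lambda\frac{n-t+1}{k-t+1}$, we show that for large admissible $n$ this size is exactly $r-c+1$, where $c$ does not depend on $n$. We give explicit bounds on $c$ and determine it in many cases, including whenever $k=t+1$. For $t=\lambda=2$, our upper bound on $c$ is attained if and only if there is a biplane with block size $k$. We also show that, up to $(2-\epsilon)r$ blocks, every failure of completability is visible at a single set of $t-1$ points. For $t=2$ and $\lambda=1$ we deduce that the smallest uncompletable partial design is unique.
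\end{abstract}

\section{Introduction}

Let $n \geq k>t \geq 2$ and $\lambda \geq 1$ be integers. A \emph{partial $t$-$(n,k,\lambda)$ design} $(V,\A)$ consists of a set $V$ of $n$ \emph{points} and a multiset $\A$ of $k$-subsets of $V$, the \emph{blocks}, such that no $t$-subset of $V$ lies in more than $\lambda$ blocks. It is a \emph{$t$-$(n,k,\lambda)$ design} if every $t$-subset lies in exactly $\lambda$ blocks, and it is \emph{completable} if it can be turned into a $t$-$(n,k,\lambda)$ design by adding blocks. Repeated blocks are allowed and are counted with multiplicity. Throughout the paper we write
\[q=k-t+1, \qquad r=\tfrac{\lambda(n-t+1)}{q} \qquad\text{and}\qquad \beta=\tfrac14(q^2+q+2).\]
In a design, every set of $t-1$ points lies in exactly $r$ blocks.

We call $n$ \emph{admissible} if $\binom{k-i}{t-i}$ divides $\lambda\binom{n-i}{t-i}$ for each $i \in \{0,\ldots,t-1\}$. This is necessary for a design to exist, and Keevash \cite{Kee} proved that it is sufficient when $n$ is large. De Vas Gunasekara and Horsley \cite{DH} proved that, when $t=2$, $\lambda=1$ and $n$ is large and admissible, a smallest uncompletable partial design has $r-k+2$ blocks. They raised the corresponding problem for $\lambda \geq 2$. Our main result covers every index $\lambda$ and also every strength $t$.

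\begin{theorem}\label{T:main}
Fix integers $k>t \geq 2$ and $\lambda \geq 1$. There is an integer $c=c(t,k,\lambda)$ such that, for every sufficiently large admissible $n$, all partial $t$-$(n,k,\lambda)$ designs with at most $r-c$ blocks are completable, but some partial $t$-$(n,k,\lambda)$ design with $r-c+1$ blocks is not. Furthermore,
\[\lambda q \leq c \leq
\begin{cases}
\lambda(2q-1) & \text{if $q \in \{3,4,5\}$ and $\lambda \geq 3$}\\
\lambda\beta & \text{otherwise.}
\end{cases}\]
\end{theorem}

The main theorem of \cite{DH} says that $c=q$ when $t=2$ and $\lambda=1$, so one might expect that $c=\lambda q$ in general. Our next result shows that this can fail once either $\lambda$ or $t$ is increased, and that both $\lambda q$ and $\lambda\beta$ occur as values of $c$ for infinitely many $q$. A \emph{biplane} with block size $k$ is a $2$-$(\binom{k}{2}+1,k,2)$ design.

\begin{theorem}\label{T:values}
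The constant in Theorem~\ref{T:main} has the following properties.
\begin{itemize}
\item[\textup{(a)}]
$c(t,t+1,\lambda)=2\lambda$, $c(t,t+2,1)=3$ and $c(2,k,1)=k-1$.
\item[\textup{(b)}]
If $q \geq 6$ and $\lambda$ is even and sufficiently large in terms of $q$, then $c=\lambda\beta$. For each fixed $\lambda \geq 2$ we have $c \geq (\frac12\lfloor\frac{\lambda}{2}\rfloor-o(1))q^2$ as $q \rightarrow \infty$, and so $c=(1-o(1))\lambda\beta$ if $\lambda$ is even.
\item[\textup{(c)}]
If there is a biplane with block size $q+1$, then $c(t,k,2)=2\beta$. When $t=2$ the converse also holds.
\item[\textup{(d)}]
$c(t,k,1) \leq 2^{t-1}q$. On the other hand, $c(t,k,1) \geq p^2+p+1$ whenever $p$ is a prime power, $q \geq 2p+1$ and $t \geq p^2+p+2$.
\end{itemize}
\end{theorem}

So, for fixed $t$, the constant is linear in $k$ when $\lambda=1$ and quadratic in $k$ for each $\lambda \geq 2$. Biplanes are known for $k \in \{3,4,5,6,9,11,13\}$, and their existence in general is a long-standing problem (see \cite{Handbook}). By (c), evaluating $c(2,k,2)$ for every $k$ would solve it. We single out two classical cases of (a).

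\begin{corollary}\label{C:triples}
For sufficiently large admissible $n$, every partial $2$-$(n,3,\lambda)$ design with at most $\frac{\lambda}{2}(n-5)$ blocks is completable, as is every partial $3$-$(n,4,1)$ design with at most $\frac12(n-6)$ blocks. Neither bound can be increased.
\end{corollary}

These results rest on a criterion that remains valid for almost twice as many blocks. Given a set $Z$ of $t-1$ points, we say a partial design is \emph{completable at $Z$} if, by adding blocks containing $Z$, we can obtain a partial design in which every $t$-set containing $Z$ lies in exactly $\lambda$ blocks.

\begin{theorem}\label{T:local}
Fix integers $k>t \geq 2$ and $\lambda \geq 1$ and a real $\epsilon>0$. For every sufficiently large admissible $n$, a partial $t$-$(n,k,\lambda)$ design with at most $(2-\epsilon)r$ blocks is completable if and only if it is completable at every set of $t-1$ points. Furthermore, when $(t,k,\lambda)=(2,3,1)$ this is false with $2r+1$ in place of $(2-\epsilon)r$.
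\end{theorem}

This gives new information even in the setting of \cite{DH}. For a point $z$ of a partial $2$-$(n,k,1)$ design, let $H_z$ be the graph whose vertices are the points other than $z$ that share no block with $z$, two of them being adjacent when they share a block. If $z$ is in $r-a_z$ blocks, then $H_z$ has $a_z(k-1)$ vertices.

\begin{theorem}\label{T:structure}
There is an absolute constant $C$ such that the following hold for each fixed $k \geq 3$, each sufficiently large admissible $n$ and each partial $2$-$(n,k,1)$ design $(V,\A)$.
\begin{itemize}
\item[\textup{(a)}]
If $|\A|<r$, then $(V,\A)$ is completable if and only if $\chi(H_z) \leq a_z$ for each $z \in V$.
\item[\textup{(b)}]
If $|\A| \leq r-k+2$, then $(V,\A)$ is uncompletable if and only if $\A$ consists of $r-k+1$ blocks through a common point and one block disjoint from all of these.
\item[\textup{(c)}]
If $|\A| \leq r-C$, then $(V,\A)$ is uncompletable if and only if, for some $z \in V$, some block contains more than $a_z$ vertices of $H_z$.
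\end{itemize}
\end{theorem}

The partial design in (b) is the example given in \cite{DH}. Thus (b) implies the main theorem of \cite{DH} for large $n$ and shows that its extremal example is unique.

Questions of this kind go back to Evans \cite{Evans}, whose conjecture on partial latin squares of order $n$ with fewer than $n$ entries was settled by Smetaniuk \cite{Sme} and by Andersen and Hilton \cite{AH}. The latter paper also classifies the uncompletable squares with exactly $n$ entries, and Theorem~\ref{T:structure}(b) is the analogous classification for designs. The problem for Steiner triple systems was posed by Horsley \cite{Hor}, and the problem for star designs is solved in \cite{DHstar}. We know of no earlier determination of the threshold for block designs with $t \geq 3$ or $\lambda \geq 2$. Nenadov, Sudakov and Wagner \cite{NSW} deal with much larger partial designs of strength 2, but they either add points or leave some pairs uncovered. Minimum degree theorems, such as that of Glock, K\"uhn, Lo and Osthus \cite{GKLO} and the recent proof of Nash-Williams' conjecture by Delcourt and Postle \cite{DP}, give completions when each $(t-1)$-set lies in at most a suitable fraction of $r$ blocks. They do not apply directly here, because a $(t-1)$-set may lie in nearly $r$ blocks.

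\section{Preliminaries}\label{S:prelim}

Given a partial design and a set $X$ of points, we write $m(X)$ for the number of blocks containing $X$. A $t$-set $T$ is \emph{covered} if $m(T) \geq 1$, \emph{open} if $m(T)<\lambda$, and \emph{closed} if $m(T)=\lambda$. We let $\ext(T)$ be the set of points $x \notin T$ such that $R \cup \{x\}$ is open for every $(t-1)$-subset $R$ of $T$. We will often use the fact that a set of at least $t$ points lies in at most $\lambda$ blocks.

An \emph{obstruction} is a partial $t$-$(n,k,\lambda)$ design $(V,\A)$, of any order $n$ for which $r$ is an integer, that is not completable at some $(t-1)$-set. Its \emph{value} is $r-|\A|+1$. We will see that $c(t,k,\lambda)$ is the greatest value of an obstruction.

We begin with the examples needed for our tightness claims. Suppose that $N \geq q$ points are arranged on a cycle and that $Mq \leq \lambda N$. By \emph{winding} we mean walking around the cycle and cutting the first $Mq$ points visited into $M$ intervals of $q$ points. Each point then lies in at most $\lambda$ of the intervals, and in exactly $\lambda$ if $Mq=\lambda N$. The next lemma develops the idea, from \cite[\S2]{DH}, of a set of points that must all be placed in different blocks through a fixed point.

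\begin{lemma}\label{L:tightness}
Let $P$ be a set of $v \geq 2$ points. There is an obstruction of value $\lambda v-b$ if either of the following holds.
\begin{itemize}
\item[\textup{(a)}]
There is a partial design $(V_0,\A_0)$ with $b$ blocks and $P \subseteq V_0$, and a $(t-1)$-set $Z \subseteq V_0 \setminus P$ contained in no block, such that $Z \cup \{x,y\}$ contains a closed $t$-set for all distinct $x,y \in P$.
\item[\textup{(b)}]
There is a multiset $\PP$ of $b$ subsets of $P$, each of size at most $q+1$, such that every two points of $P$ lie together in exactly $\lambda$ members of $\PP$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose (a) holds. Extend $V_0$ to a set $V$ of $n$ points, where $n$ is large and $r$ is an integer. Arrange the $N=n-t+1-v$ points of $V \setminus (Z \cup P)$ on a cycle so that no interval of $q$ points contains two points of $V_0$. Let $M=r-\lambda v+1$, and note that $Mq \leq \lambda N$ because $q \leq (q-1)\lambda v$. Obtain $M$ intervals $X$ by winding and add the blocks $Z \cup X$ to $\A_0$. No $t$-set lies in more than $\lambda$ new blocks, and a new block meets an old one in at most $t-1$ points. So we have a partial design with $r-\lambda v+1+b$ blocks. Completing it at $Z$ would mean adding exactly $\lambda v-1$ blocks, with each point of $P$ in $\lambda$ of them. This is impossible, since none of them can contain two points of $P$.

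Now suppose (b) holds. Take a $(t-1)$-set $Z$ disjoint from $P$ and a $(t-2)$-subset $Z_0$ of $Z$. Enlarge each member of $\PP$ to size $q+1$ using new points that appear nowhere else, and then adjoin $Z_0$ to obtain a block. Each $t$-subset of a block contains a new point or two points of $P$, so these blocks form a partial design. It satisfies (a) because $Z_0 \cup \{x,y\}$ is closed for all distinct $x,y \in P$.
\end{proof}

\begin{lemma}\label{L:localTightness}
For each sufficiently large admissible $n$, there is an uncompletable partial $2$-$(n,3,1)$ design with $n=2r+1$ blocks that is completable at every point.
\end{lemma}

\begin{proof}
Let $V$ be the disjoint union of $\{z_1,z_2,z_3\}$, $U=\{1,\ldots,6\}$ and a set $Y$ of $n-9$ points. Let $G$ be the graph on $U$ formed by the triangles $123$ and $456$ and the edge $34$. Take $\{z_1,z_2,z_3\}$ as a block. Form $n-9$ more blocks by adjoining $z_1$ and $z_2$ alternately to the edges of a cycle with vertex set $Y$. Finally, extend the eight non-edges of $G$ to blocks using eight different points of $Y$.

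For $i \in \{1,2\}$, the completions at $z_i$ correspond to the perfect matchings of $G$. There is exactly one of these, so we can complete at either of $z_1$ and $z_2$ but not at both. Now let $x$ be any other point. If $x \in U$, first add the blocks $\{x,z_1,u_1\}$ and $\{x,z_2,u_2\}$, where $xu_1u_2$ is a triangle of $G$. In all cases, the points that form open pairs with $x$ are now even in number, there are $n-O(1)$ of them, and each is in at most four blocks. By Dirac's theorem they can be partitioned into open pairs, and this gives a completion at $x$.
\end{proof}

We now turn to finding completions. Let $f>s \geq 1$. An \emph{$s$-multigraph} $G$ on a set $W$ assigns a nonnegative integer $G(e)$ to each $s$-subset $e$ of $W$. It is \emph{$f$-divisible} if $\binom{f-|J|}{s-|J|}$ divides $\sum_{e \supseteq J}G(e)$ for each $J \subseteq W$ with $|J|<s$. An \emph{$f$-decomposition} of $G$ is a multiset of $f$-subsets of $W$ that covers each $e$ exactly $G(e)$ times.

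A \emph{complex} is a family of sets that is closed under taking subsets. For $f>s \geq 0$, call a complex $\Gamma$ on $N$ vertices \emph{$(\epsilon,\xi,f,s)$-good} if
\begin{itemize}
\item for some $d \in [\xi,1]$, each $s$-set in $\Gamma$ lies in $(d \pm \epsilon)N^{f-s}$ of the $f$-sets in $\Gamma$;
\item each $s$-set in $\Gamma$ lies in at least $\xi N^f$ of the $(f+s)$-sets in $\Gamma$; and
\item each $s$-set $e$ of vertices lies in at least $\xi N^{f-s}$ sets of size $f$ whose $s$-subsets other than $e$ are all in $\Gamma$.
\end{itemize}
The following is a special case of the main complex decomposition theorem of Glock, K\"uhn, Lo and Osthus.

\begin{theorem}[\cite{GKLO}]\label{T:GKLO}
For all $f>s \geq 1$ and $\xi \in (0,1]$ there is an $\epsilon>0$ such that the following holds for every complex $\Gamma$ on a sufficiently large set $W$. Suppose that, for each $i \in \{0,\ldots,s\}$ and each family $\B$ of $i$-sets in $\Gamma$ with $1 \leq |\B| \leq 2^i$, the complex
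\[\Gamma_{\B}=\bigl\{X \subseteq W \setminus {\textstyle\bigcup}\B : X \cup B \in \Gamma \text{ for all } B \in \B\bigr\}\]
on $W \setminus \bigcup\B$ is $(\epsilon,\xi,f-i,s-i)$-good. If the $s$-sets in $\Gamma$, each taken once, form an $f$-divisible $s$-multigraph, then it has an $f$-decomposition whose members are in $\Gamma$.
\end{theorem}

We need a consequence of this for multigraphs. A family $\F$ of subsets of $W$ is \emph{$\eta$-sparse} if, for each $R \subseteq W$, there are at most $\eta|W|$ points $x \in W \setminus R$ with $R \cup \{x\} \in \F$. A set is \emph{$\F$-free} if none of its subsets is in $\F$. The reduction to $\lambda=1$ below, by an approximate decomposition followed by a random greedy covering, is a standard technique (see \cite{GKLO,Kee}).

\begin{lemma}\label{L:dense}
For all $f>s \geq 1$ and $\lambda \geq 1$ there is an $\eta>0$ such that the following holds for every sufficiently large set $W$. Let $G$ be an $f$-divisible $s$-multigraph on $W$ with $G(e) \leq \lambda$ for all $e$, and let $\F$ be a family of subsets of $W$, each of size greater than $s$. If $\E=\{e:G(e)<\lambda\}$ and $\F$ are $\eta$-sparse, then $G$ has an $f$-decomposition into $\F$-free sets.
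\end{lemma}

\begin{proof}
Let $N=|W|$. We take $\eta$ small and then $N$ large. The constants implicit in $O(\cdot)$ depend only on $f$, $s$ and $\lambda$.

\textbf{Case 1:} Suppose that $\lambda=1$. Let $\Gamma$ be the complex of $(\E \cup \F)$-free sets, so the $s$-sets in $\Gamma$ are those with $G(e)=1$. Let $i$ and $\B$ be as in Theorem~\ref{T:GKLO}. The complex $\Gamma_{\B}$ contains the empty set and every set of fewer than $s-i$ of its vertices. By sparseness, if $X \in \Gamma_{\B}$ and $|X|<2f$, then $X \cup \{x\} \in \Gamma_{\B}$ for all but $O(\eta N)$ points $x$. Counting the required sets by adding one point at a time, we see that $\Gamma_{\B}$ is $(O(\eta),\frac{1}{2\cdot f!},f-i,s-i)$-good, with $d=\frac{1}{(f-s)!}$. So Theorem~\ref{T:GKLO} applies.

\textbf{Case 2:} Suppose that $\lambda \geq 2$. Add fewer than $f!$ points to $W$ to obtain a set $W'$ with $|W'| \equiv s-1 \pmod{f!}$. The complete $s$-graph on $W'$ is $f$-divisible, so it has an $f$-decomposition by Case 1. Apply a uniformly random permutation of $W'$ to this decomposition, and discard every member that is not an $(\E \cup \F)$-free subset of $W$. Consider an $(s-1)$-set $R \subseteq W$ and condition on its preimage. Each member containing $R$ is the union of $R$ and a uniformly random $(f-s+1)$-subset of $W' \setminus R$. Since no set in $\E \cup \F$ lies inside $R$, the member is discarded with probability $O(\eta)$. Transposing two points of $W' \setminus R$ changes the number of discarded members containing $R$ by at most 2. So, by Azuma's inequality, this number is $O(\eta N)$ except with probability exponentially small in $N$. Fix an outcome in which this holds for every $R$. The family $\E'$ of $s$-subsets of $W$ that lie in no surviving member is then $O(\eta)$-sparse and contains $\E$. We use each surviving member $\lambda-1$ times. It remains to cover each $e \in \E'$ exactly $G(e)$ times and every other $s$-set once.

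List the sets in $\E'$, with each $e$ appearing $G(e)$ times. For each entry $e$ in turn, choose uniformly at random an $\F$-free $f$-subset of $W$ that contains $e$ and whose other $s$-subsets are neither in $\E'$ nor in a previously chosen set. Stop early if the $s$-subsets of the chosen sets cease to form a $\sqrt{\eta}$-sparse family. Until then, there are at least $\frac12\binom{N}{f-s}$ options at each step. Fix an $(s-1)$-set $R$ and an $i \in \{0,\ldots,s-1\}$. There are $O(\eta N^{i+1})$ entries $e$ with $|R \setminus e|=i$ and, whatever the earlier choices, the set chosen for such an entry contains $R$ with probability $O(N^{-i})$. So the number of chosen sets containing $R$ is stochastically dominated by a sum of independent Bernoulli variables with total mean $O(\eta N)$. By Chernoff's bound there is an outcome in which this number is $O(\eta N)$ for every $R$, and in this outcome the process does not stop early.

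What is left of $G$ is $f$-divisible and has all multiplicities at most 1, and its $s$-sets of multiplicity 0 form an $O(\eta)$-sparse family. Case 1 now finishes the proof.
\end{proof}

Our last preliminary lemma extends to all $t$ and $\lambda$ the completion criterion used in \cite{DH}. As in \cite{DH,NSW}, we deal first with the few points that are involved in too many blocks. For $t \geq 3$ this requires us to work through subsets of these points in decreasing order of size, as in the cover down argument of \cite{GKLO}.

\begin{lemma}\label{L:completion}
Fix $t$, $k$, $\lambda$ and $\gamma>0$. For sufficiently large admissible $n$, a partial $t$-$(n,k,\lambda)$ design $(V,\A)$ is completable if $|\A| \leq 3r$ and $|\ext(T)| \geq \gamma n$ for each open $t$-set $T$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small in terms of $t$, $k$, $\lambda$ and $\gamma$. Here $O(1)$ denotes a quantity bounded independently of $n$. Let $S$ be the union of the $(t-1)$-sets that lie in at least $\eta n$ blocks of $\A$, and let $W=V \setminus S$. Since $|\A| \leq 3r$, we have $|S|=O(1)$. We add blocks in stages, and our terminology refers to the current partial design.

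We first close all $t$-subsets of $S$ by adding at most $\lambda\binom{|S|}{t}=O(1)$ blocks. If $T \subseteq S$ is still open, then $|\ext(T) \cap W| \geq \gamma n-O(1)$. Choose distinct $x_1,\ldots,x_{k-t} \in \ext(T) \cap W$ in turn, so that $R \cup \{x_i\}$ is not covered for any $(t-1)$-subset $R$ of $T \cup \{x_1,\ldots,x_{i-1}\}$ that meets $W$. This is possible because each such $R$ lies in at most $2\eta n$ blocks and so excludes at most $2k\eta n$ points. Every $t$-subset of $T \cup \{x_1,\ldots,x_{k-t}\}$ is open, and we add this set as a block.

Next we treat the subsets $I$ of $S$ with $|I| \leq t-1$ in nonincreasing order of size. At stage $I$ we add blocks that meet $S$ in exactly $I$, so as to close every $t$-set $T$ with $T \cap S=I$. After the last stage, $I=\emptyset$, we will have a design.

Consider the start of stage $I$ and let $R$ be a $(t-1)$-subset of $I \cup W$. For each earlier stage $I'$ we have $I' \nsubseteq I$, so $|I' \cup R| \geq t$ and at most $\lambda$ blocks added at stage $I'$ contain $R$. Also, $R$ meets $W$ unless $R=I$. Hence:
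\begin{itemize}
\item[($*$)]
$R$ lies in $O(1)$ of the blocks added so far and, if $R \neq I$, in at most $2k\eta n$ covered $t$-sets.
\end{itemize}
Let $s=t-|I|$ and $f=k-|I|$, and define an $s$-multigraph $G$ on $W$ by $G(e)=\lambda-m(I \cup e)$. Every $t$-set that contains $I$ and a further point of $S$ is already closed. So, for each $J \subseteq W$ with $|J|=i<s$,
\[\sum_{e \supseteq J}G(e)=\lambda\binom{n-|I|-i}{s-i}-m(I \cup J)\binom{f-i}{s-i}.\]
Since $n$ is admissible, it follows that $G$ is $f$-divisible. Let
\[\F=\{T \cap W : \text{$T$ is a covered $t$-subset of $I \cup W$ and $I \nsubseteq T$}\}.\]
The sets in $\F$ have size greater than $s$. By ($*$), any subset of $W$ can be extended to a set in $\F$ by adding one point in at most $2^tk\eta n$ ways.

It suffices to find an $f$-decomposition of $G$ into $\F$-free sets $X$. Indeed, adding the blocks $I \cup X$ then closes each $t$-set $T$ with $T \cap S=I$. Any other $t$-subset of one of these blocks was not previously covered, and it contains an $s$-subset $e$ of $W$, so it now lies in at most $G(e) \leq \lambda$ blocks.

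\textbf{Case 1:} Suppose that $s \geq 2$. By ($*$), each $(s-1)$-subset of $W$ lies in at most $2k\eta n$ sets $e$ with $G(e)<\lambda$. So Lemma~\ref{L:dense} gives the decomposition.

\textbf{Case 2:} Suppose that $s=1$. We may assume that some $t$-set $T \supseteq I$ is open. Then $T$ was open in $(V,\A)$, so originally at least $\gamma n$ open $t$-sets contained $I$. By ($*$), at least $\frac12\gamma n$ points $x \in W$ have $G(\{x\}) \geq 1$. Let $W^*$ consist of $G(\{x\})$ copies of each $x \in W$, so that $|W^*| \geq \frac12\gamma n$ and $f$ divides $|W^*|$. Let $\F^*$ consist of all pairs of copies of the same point and all sets obtained by choosing one copy of each point of a set in $\F$. Any subset of $W^*$ can be extended to a set in $\F^*$ by adding one point in at most $\lambda(2^tk\eta n+1)$ ways. As $\eta$ is small relative to $\gamma$, Lemma~\ref{L:dense} (with $s=1$ and index 1) partitions $W^*$ into $\F^*$-free $f$-sets. Replacing copies by the original points gives the decomposition.
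\end{proof}

\section{Proof of Theorems~\ref{T:local} and~\ref{T:structure}}

To prove Theorem~\ref{T:local} we show that the $t$-sets that prevent us from using Lemma~\ref{L:completion} all contain a common $(t-1)$-set.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:local}}}]
The last assertion is Lemma~\ref{L:localTightness}, and a completable partial design is clearly completable at every $(t-1)$-set. Suppose then that $(V,\A)$ is completable at every $(t-1)$-set and that $|\A| \leq (2-\epsilon)r$. Call a $t$-set $T$ \emph{critical} if $|\ext(T)|<\frac17\epsilon n$.

We claim that any three critical sets $T_1,T_2,T_3$, distinct or not, contain a common $(t-1)$-set. Let $\mathcal{R}$ be the family of $(t-1)$-sets contained in at least one of them. For $R \in \mathcal{R}$, let $F(R)$ be the set of points $x \notin R$ such that $R \cup \{x\}$ is closed, and note that $\lambda|F(R)| \leq q\,m(R)$. Two distinct sets in $\mathcal{R}$ lie together in at most $\lambda$ blocks, so $\sum_{R \in \mathcal{R}}m(R) \leq |\A|+\lambda\binom{3t}{2}$ and
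\begin{equation}\label{E:closed}
\sum_{R \in \mathcal{R}}|F(R)| \leq (2-\epsilon)n+O(1).
\end{equation}
If $x$ lies outside $\bigcup_{i=1}^3(T_i \cup \ext(T_i))$, then each $T_i$ has a $(t-1)$-subset $R_i$ with $x \in F(R_i)$. If the claim fails, then $R_1$, $R_2$ and $R_3$ are not all equal. The sum in \eqref{E:closed} is then at least $2(n-3t-\frac37\epsilon n)$, which is impossible for large $n$. This proves the claim.

It follows that some $(t-1)$-set $Z$ lies in every critical set: this is trivial if there is at most one critical set, and otherwise we take $Z$ to be the intersection of two of them. Complete $(V,\A)$ at $Z$, obtaining a partial design with at most $3r$ blocks. A $t$-set $T$ that is still open does not contain $Z$, and so was not critical. Each of its $(t-1)$-subsets differs from $Z$ and hence lies in at most $\lambda$ of the new blocks. So we now have $|\ext(T)| \geq \frac17\epsilon n-t\lambda q \geq \frac18\epsilon n$, and Lemma~\ref{L:completion} gives a completion.
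\end{proof}

When $t=2$ and $\lambda=1$, a completion at $z$ is the same thing as a proper colouring of $H_z$ with $a_z$ colour classes, each of size $q=k-1$. The next lemma shows that, below $r$ blocks, the condition on the sizes can be ignored.

\begin{lemma}\label{L:balance}
Let $H$ be a graph on $aq$ vertices whose edges are those of $b<a$ cliques, each of order at most $q+1$. If $\chi(H) \leq a$, then $V(H)$ can be partitioned into $a$ independent sets of size $q$.
\end{lemma}

\begin{proof}
Partition $V(H)$ into $a$ independent sets, possibly empty, so that the sum of the squares of their sizes is least. Suppose for a contradiction that there are classes $X$ and $Y$ with $|X|<q<|Y|$. By minimality, every vertex in a class of size greater than $q$ has a neighbour in $X$. Let $\mathcal{C}$ consist of those of the $b$ cliques that meet $X \cup Y$.

We show that $\sum_{A \in \mathcal{C}}|A \cap P| \geq |P|$ for every other class $P$. This is clear if each vertex of $P$ has a neighbour in $X$. Suppose instead that some $u \in P$ has none, so that $|P| \leq q$. Then each $y \in Y$ has a neighbour in $P$, for otherwise moving $u$ to $X$ and $y$ to $P$ would contradict minimality. No clique contains two vertices of $Y$, so at least $|Y|>|P|$ cliques in $\mathcal{C}$ meet $P$, as required.

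Each clique in $\mathcal{C}$ has at most $q$ vertices outside $X \cup Y$. At least $|Y|$ of them meet both $X$ and $Y$, and these have at most $q-1$ such vertices. Summing over $P$ gives $aq-|X|-|Y| \leq bq-|Y|$. So $|X| \geq (a-b)q \geq q$, a contradiction.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:structure}}}]
For a point $z$, write $a=a_z$ and let $b$ be the number of blocks avoiding $z$, so that $r-|\A|=a-b$. The edges of $H_z$ are those of $b$ cliques of order at most $q+1$, any two of which share at most one vertex. So (a) follows from Theorem~\ref{T:local} and Lemma~\ref{L:balance}.

Next we prove (b). The partial design described there is uncompletable because, at the common point $z$, we have $a=k-1$ and $H_z$ contains a clique of order $k$. Conversely, suppose that $(V,\A)$ is uncompletable and $|\A| \leq r-q+1$. By (a) there is a point $z$ with $\chi(H_z)>a$, and we have $b \leq a-q+1$. Let $L$ be a nonempty set of vertices that induces a subgraph of $H_z$ of minimum degree at least $a$. Choose a block $A$ for which $s=|A \cap L|$ is greatest, and note that $2 \leq s \leq q+1$. Each point of $L$ is in at least $\rho=\lceil\frac{a}{s-1}\rceil$ blocks, all avoiding $z$. Counting the blocks that meet $A \cap L$, as in \cite[\S3]{DH}, we obtain
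\[a-q+1 \geq b \geq 1+s(\rho-1)=(s-1)\rho+\rho+1-s \geq a+\rho-q \geq a-q+1.\]
Equality holds throughout, so $\rho=1$, $s=q+1$, $a=q$ and $b=1$. Thus $z$ is in $r-k+1$ blocks, and the only other block lies within $V(H_z)$.

Finally, Kang, Kelly, K\"uhn, Methuku and Osthus \cite{EFL} proved the Erd\H{o}s--Faber--Lov\'asz conjecture for large orders: there is a constant $C \geq 1$ such that, for $a \geq C$, any union of at most $a$ cliques of order at most $a$, pairwise sharing at most one vertex, is $a$-colourable. If $|\A| \leq r-C$, then $a \geq b+C$ at every point, and so (c) follows from (a).
\end{proof}

\section{Proof of Theorems~\ref{T:main} and~\ref{T:values}}

It remains to bound the value of an obstruction. We use a greedy colouring together with exchanges between colour classes, a strategy taken from \cite{DH}. There the constraints form a graph. Here a point may need several colours and a constraint may involve many points, and we handle this by weighting the blocks.

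Throughout this section $(V,\A)$ is an obstruction that is not completable at $Z$. Let $U=V \setminus Z$, let $\A'$ be the multiset of blocks that do not contain $Z$, and let $m'(T)$ be the number of blocks in $\A'$ containing $T$. Put $a=r-m(Z)$ and $b=|\A'|$, so that the obstruction has value
\[\sigma=a-b+1.\]
For $x \in U$, let $d(x)=\lambda-m(Z \cup \{x\})$, and note that $\sum_{x \in U}d(x)=aq$.

A \emph{layout} is a list $X_1,\ldots,X_a$ of subsets of $U$, called \emph{classes}, each of size at most $q$, such that each $x \in U$ lies in at most $d(x)$ classes. It is \emph{complete} if every class has size $q$. The \emph{load} of a $t$-set $T$ is $m(T)+|\{i:T \subseteq Z \cup X_i\}|$. We call $T$ \emph{overloaded} if its load exceeds $\lambda$, and \emph{tight} if its load is at least $\lambda$ and $2 \leq |T \setminus Z| \leq q$. A $t$-set containing $Z$ is never overloaded. A layout is \emph{proper} if no $t$-set is overloaded. Since $(V,\A)$ is not completable at $Z$, no layout is both complete and proper.

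For $A \in \A'$, let $j_A=|Z \setminus A|$, so that $j_A \geq 1$ and $|A \cap U|=q+j_A$. Let $\A''$ consist of the blocks $A \in \A'$ with $j_A<q$, and for these let $\omega_A=(q+j_A-1)/j_A$. Note that $\omega_A \leq q$. For distinct $x,y \in U$, define
\[\mu(x,y)=\sum_{A \in \A'':\, x,y \in A}\frac{1}{j_A} \qquad\text{and}\qquad D(x)=\sum_{y \in U \setminus \{x\}}\mu(x,y)=\sum_{A \in \A'':\, x \in A}\omega_A.\]
Let $Q=q(q+1)$. For $1 \leq j<q$ we have $jQ-(q+j)(q+j-1)=(j-1)(q^2-q-j) \geq 0$. So $|A \cap U|\,\omega_A \leq Q$ for each $A \in \A''$, and hence
\begin{equation}\label{E:total}
\sum_{x \in U}D(x) \leq Qb.
\end{equation}

\begin{lemma}\label{L:weights}
The following hold in any layout.
\begin{itemize}
\item[\textup{(a)}]
If $T$ is tight and $y \in T \setminus Z$, then at most $m'(T)$ classes contain $y$ but not all of $T \setminus Z$.
\item[\textup{(b)}]
For each $x \in U$ there is a nonnegative function $w$ on $U \setminus \{x\}$ such that
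\begin{itemize}
\item[\textup{(i)}]
$\sum_{y \in T \setminus (Z \cup \{x\})}w(y) \geq 1$ for each tight set $T$ containing $x$; and
\item[\textup{(ii)}]
$n_yw(y) \leq \mu(x,y)$ for each $y$, where $n_y$ is the number of classes containing $y$ but not $x$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Consider the blocks of $\A$ that contain $Z$ together with the sets $Z \cup X_i$. At most $\lambda$ of these contain $y$, and at least $\lambda-m'(T)$ contain $T$. This proves (a).

For (b), let $w(y)=0$ if no tight set contains both $x$ and $y$. Otherwise choose such a set $T$ with $|T \setminus Z|$ least and let $w(y)=1/(|T \setminus Z|-1)$. Then (i) is immediate, and $n_y \leq m'(T)$ by (a). Each block $A \in \A'$ containing $T$ has $j_A \leq |Z \setminus T|=|T \setminus Z|-1<q$. It therefore belongs to $\A''$ and contributes at least $w(y)$ to $\mu(x,y)$. This proves (ii).
\end{proof}

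We will place the points with large $D(x)$ greedily. The next lemma deals with the other points.

\begin{lemma}\label{L:exchange}
Let $K \subseteq U$ satisfy $\lambda|K| \leq qb$. Suppose that some proper layout uses each $x \in K$ exactly $d(x)$ times and uses no other points. Then there is a point $x \in U \setminus K$ such that
\[\sigma \leq q(\lambda-1)+2+\tfrac{q-2}{q}D(x).\]
\end{lemma}

\begin{proof}
The given layout $X_1,\ldots,X_a$ is not complete, so $K \neq U$. We may assume that $a-b \geq \lambda$, as otherwise any $x \in U \setminus K$ will do. Let
\[M=\sum_{x \in U \setminus K}d(x)=\sum_{i=1}^a(q-|X_i|) \geq qa-\lambda|K| \geq \lambda q.\]
The matrix with entries $d(x)(q-|X_i|)/M$, for $x \in U \setminus K$ and $1 \leq i \leq a$, has entries in $[0,1]$, row sums $d(x)$ and column sums $q-|X_i|$. By the integrality theorem for flows, some $(0,1)$-matrix has the same row and column sums. Adding points to classes accordingly, we obtain a complete layout in which no $t$-subset of $Z \cup K$ is overloaded. Among all such complete layouts, take one that minimises the \emph{excess}, that is, the total amount by which the loads of the overloaded sets exceed $\lambda$.

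Some $t$-set $T_0$ is overloaded. Choose a point $x \in T_0 \setminus (Z \cup K)$ and a class $X$ containing $T_0 \setminus Z$. At least $a-1-q(\lambda-1)$ classes are disjoint from $X$. Consider a pair $(Y,u)$, where $Y$ is such a class and $u \in Y$. Exchanging $x$ and $u$ between $X$ and $Y$ reduces the load of $T_0$, because $|T_0 \setminus Z| \geq 2$. No load increases by more than 1, and the loads of the $t$-sets containing $Z$ do not change. By our choice of layout, the exchange must therefore increase the load of some tight set $T$. Thus
\[\text{(I)}\quad u \in T \subseteq Z \cup (X \setminus \{x\}) \cup \{u\} \qquad\text{or}\qquad \text{(II)}\quad x \in T \subseteq Z \cup (Y \setminus \{u\}) \cup \{x\}.\]
We count the pairs $(Y,u)$ of each kind. For $A \in \A'$, let $o_A=|A \setminus (Z \cup X)|$, and call $A$ \emph{near} if it has at least $t-1$ points in $Z \cup (X \setminus \{x\})$. A near block has $o_A \leq q$, and has $o_A \leq q-1$ if it contains $x$.

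If $u \in U \setminus X$ and some tight set $T$ satisfies (I), then by Lemma~\ref{L:weights}(a) at most $m'(T)$ classes disjoint from $X$ contain $u$. Each block of $\A'$ containing $T$ is near and contains $u$. So at most $\sum_{A \text{ near}}o_A$ pairs are of kind (I).

Let $w$ be the function given by Lemma~\ref{L:weights}(b) for $x$. A pair of kind (II) has $\sum_{y \in Y \setminus \{u\}}w(y) \geq 1$. Summing over all pairs, we see that the number of pairs of kind (II) is at most
\[(q-1)\sum_{y \in U \setminus X}n_yw(y) \leq (q-1)\sum_{y \in U \setminus X}\mu(x,y)=(q-1)\sum_{A \in \A'':\, x \in A}\frac{o_A}{j_A}.\]

Now consider the total contribution of a block $A \in \A'$ to these two bounds. It is at most $q$ unless $A \in \A''$ and $x \in A$. In that case it is at most $(q-1)(1+\frac{q-1}{j_A})$ if $A$ is near, and at most $(q-1)\frac{q+j_A-1}{j_A}$ if not. Both of these equal $(q-1)\omega_A$, which is at most $q+(q-2)\omega_A$. Hence
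\[q\bigl(a-1-q(\lambda-1)\bigr) \leq qb+(q-2)D(x),\]
which rearranges to the required inequality.
\end{proof}

From now on, let
\[K=\{x \in U:D(x) \geq \lambda(q+1)\} \qquad\text{and}\qquad \sigma_0=\lambda\bigl(2q-1-\tfrac2q\bigr)-q+2.\]
By \eqref{E:total} we have $\lambda|K| \leq qb$. The number $\sigma_0$ is the bound in Lemma~\ref{L:exchange} evaluated at $D(x)=\lambda(q+1)$.

\begin{lemma}\label{L:greedy}
Suppose that $q \geq 3$ and $\sigma \geq \sigma_0$. For any ordering of $K$, there is a nonempty initial segment $L$, with last point $x$ say, and an integer $h \in \{1,\ldots,a\}$ such that
\begin{equation}\label{E:stuck}
h \leq \lambda-1+\sum_{y \in L \setminus \{x\}}\mu(x,y) \qquad\text{and}\qquad q(a-h)+h+1 \leq \lambda|L|.
\end{equation}
\end{lemma}

\begin{proof}
Start with $a$ empty classes. Take the points $x$ of $K$ in order and insert each into $d(x)$ classes, one at a time, always keeping a proper layout. If this succeeded, then Lemma~\ref{L:exchange} would give $\sigma<\sigma_0$. So we reach a point $x$ that is in fewer than $d(x)$ classes and cannot be inserted into another. Let $L$ be the initial segment ending at $x$, and let $h$ be the number of classes of size less than $q$. The layout is not complete, so $h \geq 1$.

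At most $\lambda-1$ of these $h$ classes contain $x$. For each of the others, $Y$ say, there is a tight set $T$ with $x \in T \subseteq Z \cup Y \cup \{x\}$, and so $\sum_{y \in Y}w(y) \geq 1$ for the function $w$ of Lemma~\ref{L:weights}(b). Only points of $L$ have been used, so summing over $Y$ gives the first inequality. We have also seen that all $h$ classes are nonempty. So the sizes of the classes sum to at least $q(a-h)+h$. They sum to at most $\lambda|L|-1$, and the second inequality follows.
\end{proof}

The quadratic function in the next proof also arises in \cite[\S4]{DH}, in a result about graphs that need not come from partial designs. As noted there, Fisher's inequality prevents the extremal graph from coming from a partial design of index 1. For larger $\lambda$ this barrier disappears.

\begin{lemma}\label{L:bound}
If $q \geq 3$ and $\sigma \geq \sigma_0$, then $\sigma \leq \lambda\beta$. If in addition $t=\lambda=2$ and $\sigma=2\beta$, then there is a biplane with block size $k$.
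\end{lemma}

\begin{proof}
Order $K$ so that $D$ is nonincreasing, and take $L$, $x$ and $h$ from Lemma~\ref{L:greedy}. Let $v=|L|$, $\nu=\frac{h+1}{\lambda}$ and $g=\lceil\nu\rceil$. By \eqref{E:stuck} we have $D(x) \geq \lambda(\nu-1)$, $a-h \leq \frac{\lambda}{q}(v-\nu)$ and $g \leq v$. By \eqref{E:total} we have $vD(x) \leq Qb$. Also $D(x)/Q \geq \lambda/q$ because $x \in K$. Therefore
\begin{equation}\label{E:chain}
\begin{split}
\sigma=\lambda\nu+(a-h)-b &\leq \lambda\nu+\frac{\lambda(v-\nu)}{q}-\frac{vD(x)}{Q}
\leq \lambda\nu+\frac{\lambda(g-\nu)}{q}-\frac{gD(x)}{Q}\\
&\leq \lambda\left(\nu+\frac{g-\nu}{q}-\frac{g(\nu-1)}{Q}\right)
=\lambda\left(\phi(g)+\frac{(g-\nu)(g-q^2+1)}{Q}\right),
\end{split}
\end{equation}
where $\phi(y)=y-y(y-1)/Q$. The greatest value of $\phi$ on the integers is $\frac14(Q+2)=\beta$, and it is attained only at $\frac12Q$ and $\frac12Q+1$. If $g \leq q^2-1$, then \eqref{E:chain} gives $\sigma \leq \lambda\phi(g) \leq \lambda\beta$. If $g \geq q^2$, then $g>q+3$, so
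\[\frac{g-q^2+1}{Q}<\frac{2g-2-Q}{Q}=\phi(g-1)-\phi(g)\]
and \eqref{E:chain} gives $\sigma<\lambda\phi(g-1) \leq \lambda\beta$.

Now suppose that $t=\lambda=2$ and $\sigma=2\beta$. Then $g \in \{\frac12Q,\frac12Q+1\}$ and equality holds throughout \eqref{E:chain}. Since $g<q^2-1$, we have $\nu=g$ and hence $D(x)=2(g-1)>2(q+1)$. This forces $v=g$. We also have $vD(x)=Qb$, so by \eqref{E:total} the function $D$ equals $2(v-1)$ on $L$ and vanishes on $U \setminus L$. As $t=2$, we have $\A''=\A'$, and $\mu(y,y')$ is the number of blocks of $\A'$ containing $y$ and $y'$, which is at most 2. It follows that every block of $\A'$ lies in $L$ and that $(L,\A')$ is a $2$-$(v,k,2)$ design. Each of its points is in $2(v-1)/q$ blocks. For $v=\frac12Q$ this is $q+1-\frac2q$, which is not an integer. So $v=\frac12Q+1=\binom{k}{2}+1$ and the design is a biplane.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:main}}}]
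We first check that the value $\sigma$ of any obstruction obeys the stated upper bound. If $q=2$, then Lemma~\ref{L:exchange}, applied with the empty set in place of $K$, gives $\sigma \leq 2\lambda=\lambda\beta$. If $q \geq 3$, then $\sigma \leq \lambda\beta$ or $\sigma<\sigma_0<\lambda(2q-1)$ by Lemma~\ref{L:bound}. This suffices when $q \geq 6$, for then $2q-1 \leq \beta$. It also suffices when $q \in \{3,4,5\}$ and $\lambda \geq 3$, for then $\beta<2q-1$. In the remaining cases $\sigma<\sigma_0$ implies $\sigma \leq \lambda\beta$. Indeed, for $\lambda=1$ it gives $\sigma \leq q \leq \beta$. For $\lambda=2$ and $q=3,4,5$ it gives $\sigma \leq 7,10,14$ respectively, while $2\beta=7,11,16$.

So we may define $c$ to be the greatest value of an obstruction. Lemma~\ref{L:tightness}(b), with $|P|=q+1$ and $\PP$ consisting of $\lambda$ copies of $P$, shows that $c \geq \lambda q$.

Let $n$ be large and admissible. A partial design of order $n$ with at most $r-c$ blocks is not an obstruction, and so it is completable by Theorem~\ref{T:local}. Now fix an obstruction of value $c$, say of order $n_1$ and not completable at $Z$. Then $q$ divides $\lambda(n-n_1)$. Arrange $n-n_1$ new points on a cycle, obtain $\frac{\lambda}{q}(n-n_1)$ intervals $X$ by winding, and add the blocks $Z \cup X$. Every $t$-subset of a new block contains a new point, so the result is a partial design of order $n$, and it has $r-c+1$ blocks. For each new point $y$ the set $Z \cup \{y\}$ is closed. So a completion at $Z$ would use only old points, and hence none exists.
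\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:values}}}]
The first two claims in (a) follow from the bounds in Theorem~\ref{T:main}, since $\beta=2$ when $q=2$ and $\beta=\frac72$ when $q=3$. The third follows from Theorem~\ref{T:structure}(b).

Next we prove (c). A $2$-$(2\beta,q+1,\lambda)$ design has $\lambda\beta$ blocks, so by Lemma~\ref{L:tightness}(b) its existence implies $c \geq \lambda\beta$. With Theorem~\ref{T:main}, this gives the first claim. For the converse, biplanes exist for $k \in \{3,4\}$, so we may assume that $q \geq 4$. Then $2\beta \geq 3q-\frac4q=\sigma_0$, and we can apply Lemma~\ref{L:bound} to an obstruction of value $2\beta$.

We now prove (b). Graver and Jurkat \cite{GJ} and Wilson \cite{Wil} showed that, for a fixed strength, order and block size, the divisibility conditions suffice for the existence of a design once the index is large enough. For $2$-$(2\beta,q+1,\lambda)$ designs these conditions hold whenever $\lambda$ is even, and the first claim follows as in (c).

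For the second claim we use a standard semibiplane (see \cite{Hug}). Let $p$ be the greatest odd prime with $p \leq q+1$, so that $p=(1+o(1))q$. Let $P$ be the set of the $v=\frac12(p^2-1)$ pairs $\pm x$ of nonzero vectors in $\mathbb{F}_p^2$. For each of the $v$ pairs $\pm\alpha$ of nonzero linear functionals, take the $p$-subset $\{\pm x:\alpha(x)=1\}$ of $P$. Two distinct elements $\pm x$ and $\pm y$ lie together in exactly two of these sets if $x$ and $y$ are linearly independent, and in none otherwise. Also take two copies of the subset of $P$ given by each of the $p+1$ one-dimensional subspaces. We now have $(1+o(1))v$ sets that cover each pair exactly twice. Let $\PP$ consist of $\lfloor\frac{\lambda}{2}\rfloor$ copies of this family. If $\lambda$ is odd, identify $P$ with a set of points in an affine plane of prime order $(1+o(1))\sqrt{v}$, and add to $\PP$ the intersections of $P$ with the $(1+o(1))v$ lines. For large $q$, all these sets have size at most $q+1$. Lemma~\ref{L:tightness}(b) gives $c \geq \lambda v-|\PP|=(\lfloor\frac{\lambda}{2}\rfloor-o(1))v$, as required.

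Finally we prove (d), so let $\lambda=1$. For the lower bound, let $\Pi$ be the point set of a projective plane of order $p$, let $P=\Pi \times \{1,2\}$, and let $Z$ be a $(t-1)$-set disjoint from $P$. Assign distinct points $z_\ell \in Z$ to the lines $\ell$ of the plane. For each $\ell$, enlarge $(Z \setminus \{z_\ell\}) \cup (\ell \times \{1,2\})$ to a block using new points that appear nowhere else. Any two of these blocks share exactly $(t-3)+2=t-1$ points, so they form a partial design. Lemma~\ref{L:tightness}(a) applies with $v=2(p^2+p+1)$ and $b=p^2+p+1$.

For the upper bound we may assume that $q \geq 3$ and $\sigma \geq \sigma_0$, since otherwise $\sigma \leq q$. Order $K$, working backwards, so that the last point $x$ of each initial segment $L$ minimises $\sum_{y \in L \setminus \{x\}}\mu(x,y)$ over $L$. Take $L$, $x$ and $h$ from Lemma~\ref{L:greedy}, let $\delta$ be this minimum, and let $s_A=|A \cap L|$. Then
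\begin{equation}\label{E:average}
\delta|L| \leq \sum_{A \in \A''}\frac{s_A(s_A-1)}{j_A} \leq Qb.
\end{equation}
Fix a proper subset $J$ of $Z$ and let $j=|Z \setminus J|$. Consider the blocks $A \in \A''$ with $A \cap Z=J$. Suppose there are $b_J$ of them, let $L_J$ be the set of points of $L$ that they cover, and let $B$ be the incidence matrix with rows indexed by $L_J$ and columns by these blocks. Each of the blocks has $q+j$ points in $U$, and any two share at most $j$ points of $U$. So the row sums of $B^{\mathsf{T}}B$, and hence its eigenvalues, are at most $q+jb_J$. Summing over these blocks, we have $\sum s_A^2=\|B^{\mathsf{T}}\mathbf{1}\|^2 \leq (q+jb_J)|L_J|$ and $\sum s_A \geq |L_J|$. They therefore contribute at most $(b_J+q-1)|L|$ to the sum in \eqref{E:average}. Summing over $J$ gives $\delta \leq b+\tau$, where $\tau=(2^{t-1}-1)(q-1)$.

By \eqref{E:stuck} we have $a-b<\frac1q|L|+\delta-b$. If $\delta \leq q+1$, then $a-b<q+1$ because $|L| \leq |K| \leq qb$. If $\delta>q+1$, then \eqref{E:average} gives
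\[a-b<\frac{(q+1)b}{\delta}+\delta-b=q+1+(\delta-b)\left(1-\frac{q+1}{\delta}\right) \leq q+1+\tau.\]
In either case $\sigma \leq q+1+\tau=2^{t-1}(q-1)+2 \leq 2^{t-1}q$.
\end{proof}

Corollary~\ref{C:triples} follows from Theorems~\ref{T:main} and~\ref{T:values}(a) by evaluating $r-2\lambda$.

\section{Conclusion}

We have not evaluated $c(t,k,\lambda)$ for all parameters, and Theorem~\ref{T:values}(c) shows that doing so is at least as hard as deciding which biplanes exist. Some smaller gaps look more approachable. We do not know whether the bound $c \leq \lambda\beta$ also holds when $q \in \{3,4,5\}$ and $\lambda \geq 3$. For index 1, Theorem~\ref{T:values}(d) gives $c(8,12,1) \geq 7>q$, and it would be interesting to know the least strength at which $c>q$ can occur. In particular, is $c(3,k,1)=k-2$ for all $k$? A proof of the Erd\H{o}s--Faber--Lov\'asz conjecture for all orders would allow $C=1$ in Theorem~\ref{T:structure}(c). Finally, our bounds on the values of obstructions hold for every order, but Theorem~\ref{T:local} requires $n$ to be large. So our methods, like those of \cite{DH}, do not answer the question in \cite{Hor} for small orders.

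\end{document}
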